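\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Partial regularity from a Riccati inequality]
{Partial regularity for the 6D steady Navier--Stokes equations from a Riccati inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Strain that suitable weak
solutions of the steady Navier--Stokes equations in six dimensions are H\"older
continuous outside a set of zero two-dimensional Hausdorff measure, and of both
of their $\eps$-regularity criteria. We test the local energy inequality with the
fundamental solution smoothed at scale $r$. The right-hand side is bounded by one
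weighted integral, whose derivative in $r$ is controlled by the left-hand side.
This gives a Riccati inequality, and small solutions of that inequality do not
blow up. No iteration, compactness argument or estimate for the Stokes system is
used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^6$ be open and $f\in L^2_\loc(\Omega)$. A pair
$u\in H^1_\loc(\Omega)$, $p\in L^{3/2}_\loc(\Omega)$ is a \emph{suitable weak
solution} if
\begin{equation}\label{NS}
-\Delta u+\Div(u\otimes u)+\nabla p=f,\qquad \Div u=0
\end{equation}
in the sense of distributions and, for all $0\le\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{LEI}
\int \big(2|\nabla u|^2\psi-|u|^2\Delta\psi\big)
\le\int\big((|u|^2+2p)\,u\cdot\nabla\psi+2|f||u|\psi\big).
\end{equation}
The last term is usually $2f\cdot u\,\psi$, and it is printed as $f\cdot u\,\psi$
in the arXiv version of \cite{DS}. Either form implies \eqref{LEI}. A point is
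\emph{regular} if $u$ is H\"older continuous in a neighborhood of it, and
\emph{singular} otherwise. For $B(x_0,r)\subset\Omega$ put
\[
C(r)=\frac1{r^3}\int_{B(x_0,r)}|u|^3,\qquad
E(r)=\frac1{r^2}\int_{B(x_0,r)}|\nabla u|^2,\qquad
F(r)=\int_{B(x_0,r)}|f|^2 .
\]
The main results of \cite{DS}, Theorems 2.1--2.3 there, are as follows.

\begin{theorem}[Dong--Strain]\label{DSthm}
There is an absolute constant $\eps_0>0$ such that the following holds for every
suitable weak solution in $\Omega$ with $f\in L^6_\loc(\Omega)$.
\begin{enumerate}
\item[(a)] If $\limsup_{r\downarrow0}E(r)\le\eps_0$, then $x_0$ is regular.
\item[(b)] If $C(R)+D(R)+F(R)\le\eps_0$ for some ball $B(x_0,R)\subset\Omega$,
then $x_0$ is regular.
\item[(c)] The singular set has zero two-dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

Here $D(R)=R^{-3}\int_{B(x_0,R)}|p-c|^{3/2}$ for a certain constant $c$. We use
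only that $D\ge0$, because we prove the following stronger form of (b). Parts (a)
and (c) follow from it in a few lines.

\begin{theorem}\label{main}
There is an absolute constant $\eps_*>0$ with the following property. Let $(u,p)$
be a suitable weak solution in $\Omega$ with $f\in L^q_\loc(\Omega)$, where
$3<q<6$. If $B(x_0,R)\subset\Omega$ and
\[
C(R)+F(R)\le\eps_*,
\]
then $u$ is locally H\"older continuous in $B(x_0,R/5)$ with exponent $2-6/q$.
\end{theorem}

As in \cite{DS}, the force is small only in $L^2$. Its $L^q$ norm may be
arbitrarily large.

\subsection*{Previous proofs}
Theorem \ref{DSthm} is an analogue of the Caffarelli--Kohn--Nirenberg theorem
\cite{CKN}. It answered a question of Struwe \cite{Str}, who had treated dimension
five. In dimension six the embedding $H^1\subset L^3$ is no longer compact.

Dong and Strain use one iteration to pass from $E$ to $C$ and $D$, and a second to
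obtain a small rate of decay. They improve the rate by a bootstrap, with a
pressure iteration at each stage, and finish with a harmonic comparison. Dong and
Gu \cite{DG} and Liu and Wang \cite{LiuW} extended this scheme to the boundary.
Wang and Wu \cite{WW} obtained partial regularity by De Giorgi iteration. For
$f=0$, Jia and \v Sver\'ak \cite{JS} showed that smallness of $C(R)$ alone implies
regularity; see the account in \cite{LY}.

The simplest proof known to me that allows a force is that of Li and Wang
\cite{LiW}. They show that $u$ is bounded near $x_0$ if
$C(R)+R^{3q-6}\int_{B(x_0,R)}|f|^q$ is small, where $q>3$. They first rewrite the
energy inequality using Wolf's local pressure projection \cite{Wo}, which rests on
the $L^s$ theory of the Dirichlet problem for the Stokes system. They then prove a
Caccioppoli inequality by one iteration and a pressure decay estimate by another.
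They conclude by a strong induction over dyadic scales, with a dyadic partition of
unity in the pressure and force terms.

\subsection*{What is new}
The contribution of this note is the proof. All of the iterations above are
replaced by one differential inequality,
\[
-w'(r)\le N\big(w(r)^2+\gamma(r)\big),
\]
for one scalar function $w$, defined in \eqref{w}. The term $\gamma$ is integrable
and comes from the force. The pressure is split once, at unit scale, and no
pressure quantity is carried from scale to scale. The deepest tool is the
Calder\'on--Zygmund inequality on $\R^6$. As a by-product, Theorem \ref{main}
contains both Theorem \ref{DSthm}(b) and the criterion of Li and Wang just quoted.
We do not treat boundary regularity.

Several ingredients are borrowed. The test function is that of \cite{DS}, an
elliptic version of the backward heat kernel in \cite{CKN}. Bounding the energy at
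one scale by cubic terms at all larger scales is the idea of the induction in
\cite{CKN,LiW}, and our inequality is a continuous counterpart of that induction.
Lemma \ref{weighted} is a variant of Stein's weighted inequality \cite{St57}; such
inequalities were applied to the pressure in \cite{CKN,CM}. We include its proof.

\section{Tools}

We write $B_r=B(0,r)$ and sum over repeated indices. The letter $N$ denotes
absolute constants. Norms without a stated domain are taken over $\R^6$.

We use the Sobolev, Poincar\'e and Morrey inequalities, Weyl's lemma, the mean
value property, and the following Calder\'on--Zygmund facts
(\cite[Ch.~II--III]{St70}, \cite[Ch.~9]{GT}). Let $T_{ij}$ be the Fourier
multiplier with symbol $-\xi_i\xi_j/|\xi|^2$, so that
$-\Delta T_{ij}v=\partial_i\partial_jv$. For $1<s<\infty$ it is bounded on
$L^s(\R^6)$, and
\begin{equation}\label{kernel}
|T_{ij}v(x)|\le N\int\frac{|v(y)|}{|x-y|^6}\,dy
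\qquad\text{for a.e. }x\notin\operatorname{supp}v .
\end{equation}
The Newton potential $\Delta^{-1}v$ of a compactly supported $v\in L^s$ lies in
$W^{2,s}_\loc$.

Given $z\in\R^6$ and $r>0$, our weight is
\[
\rho=\rho_r(x)=\max\{r,|x-z|\}.
\]
For $k>0$ we have $\rho^{-k}=k\int_\rho^\infty t^{-k-1}dt$. So for
$0\le v\in L^1(\R^6)$, Fubini's theorem gives
\begin{equation}\label{cake}
\int_{\R^6} v\,\rho_r^{-k}\,dx
=k\int_r^\infty t^{-k-1}\Big(\int_{B(z,t)}v\,dx\Big)\,dt .
\end{equation}
In particular the left side is a $C^1$ function of $r>0$.

\begin{lemma}\label{weighted}
For $v\in L^{3/2}(\R^6)$ we have
$\int_{\R^6}|T_{ij}v|^{3/2}\rho^{-5}\le N\int_{\R^6}|v|^{3/2}\rho^{-5}$.
\end{lemma}

\begin{proof}
Take $z=0$. For $t>0$, split $v$ into its parts inside and outside $B_{2t}$. Use
$L^{3/2}$ boundedness for the first part and \eqref{kernel} for the second. Then
apply H\"older's inequality with $|y|^{-6}=|y|^{-11/3}|y|^{-7/3}$. This gives
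\begin{align*}
t^{-6}\int_{B_t}|T_{ij}v|^{3/2}
&\le Nt^{-6}\int_{B_{2t}}|v|^{3/2}
 +N\Big(\int_{|y|>2t}|v|\,|y|^{-6}\Big)^{3/2}\\
&\le Nt^{-6}\int_{B_{2t}}|v|^{3/2}
 +Nt^{-1/2}\int_{|y|>2t}|v|^{3/2}|y|^{-11/2}.
\end{align*}
Integrate over $t\in(r,\infty)$. Use \eqref{cake} on the left side and on the
first term on the right. By Fubini's theorem, the last term contributes at most
$N\int_{|y|>2r}|v|^{3/2}|y|^{-5}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\lambda=R/5$ and replace $u,p,f$ by $\lambda u(x_0+\lambda x)$,
$\lambda^2p(x_0+\lambda x)$, $\lambda^3f(x_0+\lambda x)$. This preserves
\eqref{NS} and \eqref{LEI}. We now have a suitable weak solution in $B_5$ with
$f\in L^q(B_4)$ and
\begin{equation}\label{small}
\|u\|_{L^3(B_4)}+\|f\|_{L^2(B_4)}\le\eps,
\end{equation}
where $\eps=5\eps_*^{1/3}+\eps_*^{1/2}$. We show that $u$ is locally H\"older
continuous in $B_1$ if $\eps\in(0,1]$ is a small enough absolute constant. The
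constants $N$ do not depend on $\eps$ or $q$.

\subsection*{Step 1. Move part of the pressure into the force}
Define
\[
U=u\one_{B_4},\qquad P=T_{ij}(U_iU_j),\qquad
Q_i=-T_{ij}(f_j\one_{B_4}),\qquad \pi=p-P .
\]
Then $\|P\|_{3/2}\le N\eps^2$, $\|Q\|_2\le N\eps$ and $Q\in L^q$. The divergence
of \eqref{NS} gives $\Delta\pi=\Div f$ in $B_4$. Since $\Delta Q=\nabla\Div f$
there, the field
\[
h:=\nabla\pi-Q=\Delta u-\Div(u\otimes u)-\nabla P+f-Q
\]
is harmonic in $B_4$. Fix a radial $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. By
the mean value property, $h=h*\phi$ in $B_3$. Moving the derivatives onto $\phi$,
we get
\[
\sup_{B_3}|h|\le N\int_{B_4}\big(|u|+|u|^2+|P|+|f|+|Q|\big)\le N\eps .
\]
Hence $g:=(|f|+|\nabla\pi|)\one_{B_3}$ satisfies
\begin{equation}\label{g}
\|g\|_2\le N\eps,\qquad g\in L^q(\R^6).
\end{equation}

Let $0\le\psi\in C_c^\infty(B_3)$. The function $\pi\psi\in W^{1,3/2}$ has compact
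support, and $u\in L^3(B_4)$ is divergence free. So
$\int\pi\,u\cdot\nabla\psi=-\int\psi\,u\cdot\nabla\pi$. Thus \eqref{LEI} and
Young's inequality give
\begin{equation}\label{LEI2}
\int\big(2|\nabla u|^2\psi-|u|^2\Delta\psi\big)
\le N\int\big(|U|^3+|P|^{3/2}\big)|\nabla\psi|+2\int g|U|\psi .
\end{equation}

\subsection*{Step 2. The Riccati inequality}
Fix $z\in B_1$. For $0<r\le1$ define $w(r)>0$ by
\begin{equation}\label{w}
w(r)^2=\eps^2+\int_{\R^6}\big(|U|^3\rho_r^{-5}+g|U|\rho_r^{-4}\big)\,dx .
\end{equation}
Since $\rho_1\ge1$, \eqref{small} and \eqref{g} give $w(1)\le N\eps$.

Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let
\[
\Gamma(x)=(r^2+|x-z|^2)^{-2},\qquad \psi(x)=\eta(x-z)\Gamma(x).
\]
We have $-\Delta\Gamma=24r^2(r^2+|x-z|^2)^{-4}$, $\Gamma\le\rho^{-4}$ and
$|\nabla\Gamma|\le4\rho^{-5}$. The derivatives of the cutoff vanish unless
$1\le\rho\le2$. Therefore
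\[
\tfrac14r^{-4}\one_{B(z,r)}\le\psi\le\rho^{-4},\qquad
|\nabla\psi|\le N\rho^{-5},\qquad
-\Delta\psi\ge r^{-6}\one_{B(z,r)}-N\one_{B_3}.
\]
Insert $\psi$ in \eqref{LEI2}. We have $\int_{B_3}|u|^2\le N\eps^2$ by
\eqref{small}, and $\int|P|^{3/2}\rho^{-5}\le N\int|U|^3\rho^{-5}$ by Lemma
\ref{weighted}. We obtain
\begin{equation}\label{energy}
r^{-4}\int_{B(z,r)}|\nabla u|^2+r^{-6}\int_{B(z,r)}|u|^2\le Nw(r)^2 .
\end{equation}

On the other hand, differentiating \eqref{w} by means of \eqref{cake} gives
\[
-2ww'=5r^{-6}\int_{B(z,r)}|u|^3+4r^{-5}\int_{B(z,r)}g|u| .
\]
Both terms are controlled by \eqref{energy}. Indeed, set
$\gamma(r)=r^{-2}\|g\|_{L^2(B(z,r))}$. The Sobolev and Cauchy--Schwarz
inequalities give
\begin{align*}
r^{-6}\int_{B(z,r)}|u|^3
&\le N\Big(r^{-4}\int_{B(z,r)}|\nabla u|^2+r^{-6}\int_{B(z,r)}|u|^2\Big)^{3/2}
\le Nw^3,\\
r^{-5}\int_{B(z,r)}g|u|
&\le\gamma\,\Big(r^{-6}\int_{B(z,r)}|u|^2\Big)^{1/2}\le N\gamma w .
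\end{align*}
Dividing by $2w$, we arrive at
\begin{equation}\label{riccati}
-w'\le N(w^2+\gamma)\quad\text{on }(0,1],\qquad w(1)\le N\eps .
\end{equation}

\subsection*{Step 3. No blow-up}
By \eqref{g} and H\"older's inequality,
\[
\gamma(r)\le N\eps r^{-2}\qquad\text{and}\qquad
\gamma(r)\le N\|g\|_q\,r^{1-6/q}.
\]
The second bound is integrable on $(0,1)$ because $q>3$. So we can choose
$\sigma\in(0,1]$, depending on $\eps$, $q$ and $\|g\|_q$ but not on $z$, such that
$\int_0^1\gamma\le\eps/\sigma$. Together with the first bound, this gives
\[
\int_r^1\gamma\le\min\Big\{\frac{N\eps}r,\frac\eps\sigma\Big\}
\le\frac{N\eps}{r+\sigma}.
\]
Integrate \eqref{riccati} from $r$ to $1$, and use $r+\sigma\le2$ for the term
$w(1)$. For an absolute constant $N_1$ we get
\begin{equation}\label{integral}
w(r)\le N_1\Big(\frac{\eps}{r+\sigma}+\int_r^1w(t)^2\,dt\Big),\qquad 0<r\le1 .
\end{equation}
Now fix $\eps$ so that $2N_1\sqrt\eps<1$. We claim that
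\begin{equation}\label{barrier}
w(r)<\frac{\sqrt\eps}{r+\sigma}\qquad\text{for all }0<r\le1 .
\end{equation}
If not, by continuity there is a largest $r\in(0,1]$ at which \eqref{barrier}
fails. For this $r$ we have
$\int_r^1w^2\le\int_r^1\eps(t+\sigma)^{-2}dt\le\eps/(r+\sigma)$. Then
\eqref{integral} gives $w(r)\le2N_1\eps/(r+\sigma)<\sqrt\eps/(r+\sigma)$, a
contradiction.

By \eqref{energy} and \eqref{barrier}, $r^{-6}\int_{B(z,r)}|u|^2\le
N\eps\sigma^{-2}$ for all $z\in B_1$ and $0<r\le1$. Lebesgue's differentiation
theorem shows that $u\in L^\infty(B_1)$.

\subsection*{Step 4. Bounded solutions are H\"older continuous}
Let $s=6q/(6-q)$, so that $6<s<\infty$. The part of $U\otimes U$ inside $B_1$ is
in $L^s$, and the part outside is in $L^1$. By $L^s$ boundedness and
\eqref{kernel}, $P\in L^s_\loc(B_1)$. Thus \eqref{NS} reads
\[
\Delta u=\Div H+G,\qquad H=u\otimes u+PI\in L^s_\loc(B_1),\qquad
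G=\nabla\pi-f\in L^q(B_1).
\]
On any ball $B'\Subset B_1$, the field $u$ differs by a harmonic function from
$\Div\Delta^{-1}(H\one_{B'})+\Delta^{-1}(G\one_{B'})$. The first term lies in
$W^{1,s}_\loc$, and the second in $W^{2,q}_\loc\subset W^{1,s}_\loc$. Hence
$u\in W^{1,s}_\loc(B_1)$. By Morrey's inequality, $u$ is locally H\"older
continuous in $B_1$ with exponent $1-6/s=2-6/q$. \qed

\section{Proof of Theorem \ref{DSthm}}

We need only $f\in L^q_\loc(\Omega)$ for some $q\in(3,6)$, which holds when
$f\in L^6_\loc(\Omega)$.

\smallskip
\noindent\emph{Part} (b). This follows from Theorem \ref{main} whenever
$\eps_0\le\eps_*$, since $D\ge0$.

\smallskip
\noindent\emph{Part} (a). Choose $r_0$ with $B(x_0,r_0)\Subset\Omega$ and
$E(r)\le2\eps_0$ for all $r\le r_0$. Let
$m(r)=|B_1|^{-1}\int_{B_1}u(x_0+ry)\,dy$ be the mean of $u$ over $B(x_0,r)$. Since
$u\in H^1_\loc$, the function $m$ is locally absolutely continuous on $(0,r_0]$,
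and
\[
|m'(r)|\le\frac1{|B_r|}\int_{B(x_0,r)}|\nabla u|
\le Nr^{-2}E(r)^{1/2}\le N\sqrt{\eps_0}\,r^{-2}.
\]
Hence $r|m(r)|\le r|m(r_0)|+N\sqrt{\eps_0}$. By the Sobolev--Poincar\'e
inequality,
\[
C(r)^{1/3}\le NE(r)^{1/2}+Nr|m(r)|\le N\sqrt{\eps_0}+Nr|m(r_0)| .
\]
Also $F(r)\to0$ as $r\to0$. So $\limsup_{r\downarrow0}(C(r)+F(r))\le
N\eps_0^{3/2}$. Fix $\eps_0\le\eps_*$ so that this is less than $\eps_*$. Then
Theorem \ref{main} applies on a small ball centered at $x_0$.

\smallskip
\noindent\emph{Part} (c). This is the usual covering argument \cite{CKN}. The
singular set is relatively closed in $\Omega$, so it suffices to treat a compact
subset $K$ of it. Let $K_\delta\Subset\Omega$ be the $\delta$-neighborhood of $K$,
for small $\delta>0$. By (a), each $x\in K$ is the center of a ball of radius
$r<\delta$ with $\int_{B(x,r)}|\nabla u|^2>\eps_0r^2$. By Vitali's covering lemma
there are disjoint such balls $B(x_i,r_i)$ with $K\subset\bigcup_iB(x_i,5r_i)$.
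They satisfy
\begin{equation}\label{cover}
\sum_ir_i^2\le\eps_0^{-1}\int_{K_\delta}|\nabla u|^2 .
\end{equation}
The right side stays bounded as $\delta\to0$, and $|K|\le N\delta^4\sum_ir_i^2$.
So $K$ has Lebesgue measure zero. The right side of \eqref{cover} therefore tends
to $\eps_0^{-1}\int_K|\nabla u|^2=0$, and $\mathcal H^2(K)=0$. \qed

\end{document}
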